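# Anomalous exponents of turbulent flows from generalized self scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalized Extended Self Similarity (GESS) was originally explained by giving up the fluctuating viscous cutoff of multifractal theory, and it left an arbitrary function in the scaling exponents. We keep the cutoff and prove that GESS extends from the inertial range to the velocity gradients if and only if the exponents belong to an explicit one-parameter family. For this family we solve a cascade model exactly at all scales, orders and Reynolds numbers. The self scaling is then exact for the gradients, survives large-scale distortions, and fails asymptotically only in a narrow window of scales, which we determine.

---

Let $\delta v(r)$ be the longitudinal velocity increment across a distance $r$, and let $S_p(r)=\langle|\delta v(r)|^p\rangle$. We take the integral scale and the large-scale velocity as units, so that $Re=1/\nu$. In the inertial range

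$$S_p(r)\sim r^{\zeta(p)},\qquad \tau(p)\equiv\zeta(p)-p/3, \tag{1}$$

with $\zeta(3)=1$. Kolmogorov's 1941 theory gives $\tau=0$, whereas measurements give a strictly concave $\tau$ [1]. Extended Self Similarity (ESS), $S_p\sim S_3^{\zeta(p)}$, widens the scaling range [2], but is lost at viscous scales and in strong shear. Benzi, Biferale, Ciliberto, Struglia and Tripiccione [3,4] found a relation, GESS, which survives in both situations:

$$G_p(r)\sim G_q(r)^{\rho(p,q)},\qquad G_p=\frac{S_p}{S_3^{p/3}},\qquad \rho(p,q)=\frac{\tau(p)}{\tau(q)}. \tag{2}$$

They observed it even where $\delta v\propto r$. To explain it they wrote $\zeta(p)=h_0p+d_0H(p)$ and assumed that viscosity and shear only make $h_0$ and $d_0$ depend on $r$. This leaves $H$ arbitrary. It also discards the intensity-dependent cutoff of multifractal theory [5–7], which was regarded as being in conflict with (2).

A later derivation of (2) also starts from a scaling hypothesis [8]. Studies which keep the cutoff provide interpolation formulas across the viscous range [9] and an amplification law for the variance of $\ln|\delta v|$ [10]. As far as we know, it has not been determined whether (2) and the cutoff can hold together for the gradients.

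Here we show that they can, and that (2) then becomes a much stronger statement: it determines $H(p)$, $h_0$ and $d_0$ from a single number. We then compute the structure functions at every scale and find the precise range in which (2) holds.

In the multifractal description $\delta v\sim r^h$ with probability $r^{3-D(h)}$, and $\zeta(p)=\inf_h[ph+3-D(h)]$. A fluctuation becomes smooth at the scale $\eta=Re^{-1/(1+h)}$, where its local Reynolds number is one [5]. Its gradient is $\eta^{h-1}$, which gives Nelkin's formula [6]:

$$\langle|\partial_xv|^n\rangle\sim Re^{\chi(n)},\qquad \chi(n)=\sup_h\frac{n(1-h)-3+D(h)}{1+h}. \tag{3}$$

This cutoff rule remains in current use [11], and it is our physical hypothesis. We suppose that $h\ge h_{\min}>-1$, and that

$$\zeta(p)=c_1p-\tfrac12c_2p^2+o(p^2),\qquad c_1<1,\quad c_2>0, \tag{4}$$

as $p\to0$. Thus $\ln|\delta v|$ has a finite, nonzero variance per unit of $\ln r$. Infinite divisibility is not assumed.

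The function $\varphi(p)=[p+\zeta(p)]/2$ is concave, increasing and unbounded. A number $\chi$ bounds the quotient in (3) for all $h$ exactly when $\zeta(n+\chi)\ge n-\chi$, that is, when $\varphi(n+\chi)\ge n$. Hence

$$\chi(n)=\varphi^{-1}(n)-n. \tag{5}$$

The constants in (2) are set in the inertial range and do not depend on $Re$. As $r\to0$, $G_n$ tends to a limit of order $Re^{\chi(n)-n\chi(3)/3}$. Therefore (2) extends to $r\to0$, for all orders up to some $N$ with $3\le N\le\infty$, exactly when there are constants $a,b$ such that

$$\chi(n)=an-b\,\zeta(n),\qquad 0\le n\le N. \tag{6}$$

Our main result is the solution of this equation. We write $H_p$ for $H(p)$.

**(A)** *Let $\lambda=(1+c_1)/2$. Equation (6) holds if and only if, for $0\le p\le\varphi^{-1}(N)$,*

$$\zeta(p)=(2\lambda^2-1)\,p+2\lambda(1-\lambda)\,H_p,\qquad H_p=\frac{\sqrt{1+4\beta p}-1}{2\beta}, \tag{7}$$

*where*

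$$\beta=\frac{3-H_3}{H_3^2},\qquad H_3=\frac{2-3\lambda^2}{\lambda(1-\lambda)},\qquad \frac23<\lambda<\sqrt{\frac23}. \tag{8}$$

*In that case $b=1/(2\lambda^3)$ and*

$$\rho(p,q)=\frac{H_p\,(H_p-H_3)}{H_q\,(H_q-H_3)}. \tag{9}$$

To prove necessity, put $n=\varphi(p)$ in (6) and use (5) and $\zeta(n)=2\varphi(n)-n$. This gives

$$2b\,\varphi(\varphi(p))=(1+a+b)\,\varphi(p)-p. \tag{10}$$

Here $b\ne0$, because $\varphi$ is not linear near zero. By (4), with $\kappa=c_2/4$,

$$\varphi(p)=\lambda p-\kappa p^2+o(p^2),\qquad \varphi(\varphi(p))=\lambda^2p-\kappa\lambda(1+\lambda)p^2+o(p^2).$$

The terms of order $p^2$ in (10) give $(1+a+b)/2b=\lambda+\lambda^2$. Those of order $p$ then give $1/2b=\lambda^3$. So

$$\varphi(\varphi(p))=(\lambda+\lambda^2)\,\varphi(p)-\lambda^3p. \tag{11}$$

As is usual for iterative equations [12], we introduce the combinations

$$U(p)=\frac{\varphi(p)-\lambda^2p}{\lambda-\lambda^2},\qquad W(p)=\frac{\lambda p-\varphi(p)}{\lambda-\lambda^2}.$$

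They satisfy $U+W=p$ and, by (11),

$$U(\varphi(p))=\lambda U(p),\qquad W(\varphi(p))=\lambda^2W(p).$$

Concavity gives $0<\varphi(p)\le\lambda p$ for $p>0$. The iterates of $p$ under $\varphi$ therefore stay in the allowed interval and tend to zero. Near zero, $U=p+O(p^2)$ and $W=\beta p^2+o(p^2)$, where $\beta=\kappa/(\lambda-\lambda^2)>0$.

It follows that $U(p)>0$. The ratio $W/U^2$ is unchanged by iteration, so it equals its limit $\beta$. Thus $p=U+\beta U^2$, which means $U=H_p$, and $\zeta=2\varphi-p$ takes the form (7). The condition $\zeta(3)=1$ gives $H_3$ and $\beta$ in (8). The bounds on $\lambda$ express $0<H_3<3$.

For the converse, let $P(\theta)=\theta+\beta\theta^2$, so that $P(H_p)=p$. Equation (7) says that $\varphi(P(\theta))=P(\lambda\theta)$. Hence

$$\varphi^{-1}(n)=P(H_n/\lambda),\qquad \chi(n)=\frac{1-\lambda^2}{\lambda^2}\,n-\frac{1-\lambda}{\lambda^2}\,H_n. \tag{12}$$

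This is (6) with $b=1/(2\lambda^3)$. Finally, $\tau(p)$ is proportional to

$$H_p-\frac p3H_3=-\frac{\beta H_p(H_p-H_3)}{1+\beta H_3},$$

which gives (9) and completes the proof.

In the notation of [3], we have found

$$h_0=2\lambda^2-1,\qquad d_0=2\lambda(1-\lambda),\qquad 3-D(h)=d_0f\Big(\frac{h-h_0}{d_0}\Big),\qquad f(x)=\frac{(1-x)^2}{4\beta x}.$$

Since $e^{-zH_p}$ is the Laplace transform of an inverse Gaussian law, the infinite divisibility assumed in [3] is here a consequence. Moreover, every cumulant of $\ln|\partial_xv|$ beyond the first is, to leading order in $\ln Re$, $4/(1+c_1)^2$ times its inertial value at the scale $Re^{-1/(1+c_1)}$. For the second cumulant this is the law of [10], which holds for any $\zeta$. Result (A) says when it holds at all orders.

Square-root exponents have appeared before. Eling and Oz [13] proposed, from random geometry, a formula of the form $\zeta=d_0H_p$, which meets our family at $\lambda=1/\sqrt2$. Related multiplier laws have been fitted to data [14]. What is new in (7) is that it is forced by (2) and (3), together with the value of $h_0$.

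Measurements test (2) only at integer orders and with finite accuracy, so we add two refinements.

First, *for infinitely divisible models it is enough that (6) hold at all integers $n$.* For such a model the increasing function $\varphi$ is the Laplace exponent of a nonnegative infinitely divisible variable. It is therefore analytic in the right half plane, maps it into itself, and obeys $|\varphi(p)|\le\lambda|p|$. The difference between the two sides of (10), divided by $1+p$, is then bounded and analytic there. It vanishes at the points $\varphi^{-1}(n)$, which grow linearly with $n$. These zeros violate the Blaschke condition, so the function vanishes identically.

Second, *an approximate GESS forces approximately the same exponents.* For any $\zeta$, the defect of (6), with the values of $a$ and $b$ found above, is

$$E(n)=\varphi^{-1}(n)-\lambda^{-3}\big[(\lambda+\lambda^2)n-\varphi(n)\big].$$

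Let $\zeta_*$ and $\varphi_*$ be given by (7) with the same $c_1$ and $c_2$ as $\zeta$, and let $\Delta=\varphi-\varphi_*$. For $n=\varphi(p)$,

$$\Delta(p)=\varphi_*(\varphi_*^{-1}(n))-\varphi_*(\varphi^{-1}(n)),\qquad \varphi^{-1}(n)-\varphi_*^{-1}(n)=E(n)-\lambda^{-3}\Delta(n).$$

Since $0<\varphi_*'\le\lambda$, we get $|\Delta(p)|\le\lambda|E(n)|+\lambda^{-2}|\Delta(n)|$. We iterate this, using $n\le\lambda p$. The remainder tends to zero because $\Delta=o(p^2)$. If $|E(n)|\le\delta n^3$ for $n\le N$, the resulting geometric series gives

$$|\zeta(p)-\zeta_*(p)|\le\frac{2\lambda^4}{1-\lambda}\,\delta\,p^3,\qquad p\le\varphi^{-1}(N). \tag{13}$$

So far we have compared asymptotic exponents at the two ends of the range of scales. We now realize (7) by a multiplicative cascade stopped at the local viscous scale. Such constructions go back to [15]; the present one can be solved exactly. It models the magnitude of the increment at each scale.

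Let $B(t)$ be a standard Brownian motion, with $t$ an internal parameter of the cascade. The size and velocity of an eddy are

$$\ell(t)=e^{-Z(t)/d_0},\qquad v(t)=\ell(t)^{h_0}e^{-t},\qquad Z(t)=t+\sqrt{2\beta}\,B(t). \tag{14}$$

The scale $r$ is first reached at the time $T_z$ when $Z$ reaches $z=d_0\ln(1/r)$. The local Reynolds number $Re\,\ell v$ first equals one at the time $T_\nu$ when the path meets the line

$$\lambda Z+(1-\lambda)t=(1-\lambda)\ln Re. \tag{15}$$

Below the cutoff the flow is smooth, with gradient $g=v(T_\nu)/\ell(T_\nu)$. We therefore set

$$|\delta v(r)|=\begin{cases}r^{h_0}e^{-T_z},&T_z\le T_\nu,\\ g\,r,&T_z>T_\nu.\end{cases}$$

The process $T_z$ has stationary independent increments in $z$. Without viscosity this is thus an ordinary cascade with independent multipliers.

**(B)** *Let $t_*=\ln(Re\,r^{2\lambda^2})$. For all $p\ge0$, $0<r<1$ and $Re>1$,*

$$S_p(r)=r^{\zeta(p)}\,\Psi(H_p)+r^pRe^{\chi(p)}\,\big[1-\Psi(H_p/\lambda)\big]. \tag{16}$$

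*Here $\Psi=0$ if $t_*\le0$. Otherwise, with $m=1+2\beta\theta$ and $\Phi$ the standard normal distribution function,*

$$\Psi(\theta)=\Phi\Big(\frac{mt_*-z}{\sqrt{2\beta t_*}}\Big)+e^{mz/\beta}\,\Phi\Big(-\frac{mt_*+z}{\sqrt{2\beta t_*}}\Big). \tag{17}$$

The proof uses the martingale $M_\theta(t)=\exp[\theta Z(t)-P(\theta)t]$, for $\theta\ge0$. It defines a probability $Q_\theta$ under which $Z$ has drift $m>0$, so that $T_z$ and $T_\nu$ are almost surely finite. For either time $T$, and any event $\mathcal A$ determined by the path up to $T$, one has $\langle M_\theta(T)\,1_{\mathcal A}\rangle=Q_\theta(\mathcal A)$ [16].

At $T_z$ we have directly

$$\big(r^{h_0}e^{-T_z}\big)^p=r^{\zeta(p)}M_{H_p}(T_z). \tag{18}$$

At $T_\nu$ we have $g=1/(Re\,\ell^2)$, and (15) gives $\ln g=(\ln Re-T_\nu)/\lambda^2-\ln Re$. Eliminating $Z$ by (15) also gives

$$\ln M_{H_p/\lambda}(T_\nu)=\frac{(1-\lambda)H_p\ln Re-pT_\nu}{\lambda^2}.$$

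Comparison with (12) yields

$$g^p=Re^{\chi(p)}M_{H_p/\lambda}(T_\nu). \tag{19}$$

The line (15) lies above the level $z$ for $t<t_*$ and below it for $t>t_*$. By continuity of the path, $T_z\le T_\nu$ is therefore the same event as $T_z\le t_*$. This event is determined at each of the two stopping times. Its $Q_\theta$ probability is the first-passage law (17) [16]. Averaging (18) over the event and (19) over its complement proves (16).

In particular, for $r\le Re^{-1/(2\lambda^2)}$,

$$G_p=Re^{-b\tau(p)}=G_q^{\rho(p,q)}. \tag{20}$$

This is an equality at every finite Reynolds number, with the same exponent and the same unit prefactor as in the inviscid cascade.

The result is also robust to shear, represented as in [3]. Let $h_0$ and $d_0$ depend on $r$ above some scale, which we now take as the unit of length, so that ESS is lost there. The amplitude $V$ at that scale has moments $\langle V^p\rangle=A^pe^{-CH_p}$, with arbitrary $A>0$ and $C\ge0$. Start (14) from this amplitude.

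Given $V$, the mean of $g^n$ is $V^n(V Re)^{\chi(n)}$ if $V Re>1$. Otherwise the flow is already smooth and $g=V$. In the latter case both expressions are at most $Re^{-n}$. By (12), $H(n+\chi(n))=H_n/\lambda$, and so

$$\langle g^n\rangle=A^n(A\,Re)^{\chi(n)}\,e^{-CH_n/\lambda}+O(Re^{-n}). \tag{21}$$

The logarithm of the leading term is a linear combination of $n$ and $H_n$, as are the logarithms of the inviscid moments at every scale. Hence the gradients lie asymptotically on the same line $\ln G_p=\rho\ln G_q$, whatever $A$ and $C$ are.

It remains to examine the intermediate dissipation range [7] of the undistorted cascade. Define the increasing function

$$X(y)=\frac{1+2\beta y}{2\lambda(1+2\lambda\beta y)}.$$

**(C)** *Let $p>q>3$ and $r=Re^{-x}$, with $x>0$ fixed and $Re\to\infty$. Then $G_p/G_q^{\rho(p,q)}\to1$ if $x<X(H_3)$ or $x>X(H_p/\lambda)$. Strictly between these values the ratio tends to zero as a power of $Re$, given by (23) below.*

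By (20) we may take $x<1/(2\lambda^2)$, so that $t_*=(1-2\lambda^2x)\ln Re>0$. Define $y$ by $1+2\beta y=z/t_*$, which is equivalent to $x=X(y)$. Under $Q_\theta$ the density of $T_z$ is

$$z\,(4\pi\beta t^3)^{-1/2}\exp\big[-(mt-z)^2/4\beta t\big].$$

By Laplace's method, $\Psi(\theta)$ for $\theta\le y$, and $1-\Psi(\theta)$ for $\theta\ge y$, are equal to $\exp[-\beta t_*(\theta-y)^2+O(\ln\ln Re)]$.

At the point $(t,Z)=(t_*,z)$ the two expressions for $|\delta v|$ coincide, and $\ln M_\theta=\beta t_*[y^2-(y-\theta)^2]$. Therefore (18) and (19) give

$$r^pRe^{\chi(p)}=r^{\zeta(p)}\exp\big\{-\beta t_*\big[(y-H_p)^2-(y-H_p/\lambda)^2\big]\big\}.$$

Inserting these expressions in (16), we find that $S_p/r^{\zeta(p)}\to1$ for $y<H_p$, and that $S_p/(r^pRe^{\chi(p)})\to1$ for $y>H_p/\lambda$. Applied to the orders $3$, $q$ and $p$, this proves the first assertion. For every $y$ we obtain the Frisch–Vergassola form

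$$\ln S_p=\zeta(p)\ln r-\beta t_*\big[(y-H_p)_+^2-(y-H_p/\lambda)_+^2\big]+O(\ln\ln Re), \tag{22}$$

where $u_+=\max(u,0)$.

Now $\ln G_p-\rho\ln G_q=\sum_iw_i\ln S_i$, where $i$ runs over $3,q,p$ and

$$w_3=(\rho q-p)/3,\qquad w_q=-\rho,\qquad w_p=1.$$

Strict concavity gives $\rho>p/q$, so $w_3>0$. The weights annihilate both $i$ and $\zeta(i)$, and hence $\sum_iw_iH_i=\sum_iw_iH_i^2=0$. It follows that

$$K(\xi)=\sum_iw_iH_i\,(\xi-H_i)_+$$

is a triangular function, positive for $H_3<\xi<H_p$ and zero elsewhere. The derivative of $\xi^{-2}\sum_iw_i(\xi-H_i)_+^2$ is $2K(\xi)/\xi^3$. For $y>0$, (22) thus gives

$$\ln\frac{G_p}{G_q^{\rho}}=-2\beta t_*\,y^2\int_{\lambda y}^{y}\frac{K(\xi)}{\xi^3}\,d\xi+O(\ln\ln Re). \tag{23}$$

The integral is positive exactly when $H_3<y<H_p/\lambda$. This proves (C).

We now compare with known exponents. The numbers below are evaluations of the formulas; no new data are involved. The choice $c_1=0.39$ gives $\lambda=0.695$, $\beta=0.0594$, $h_0=-0.034$ and $d_0=0.424$. The table lists the resulting $\zeta(p)$ beside the She–Leveque values [17], which are known to describe ESS measurements well.

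| $p$ | 1 | 2 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|
| Eq. (7) | 0.367 | 0.698 | 1.280 | 1.540 | 1.786 | 2.018 | 2.238 |
| She–Leveque | 0.364 | 0.696 | 1.280 | 1.538 | 1.778 | 2.001 | 2.211 |

The measured $\zeta(6)$ is $1.78$ [4]. The slightly negative $h_0$ matters only at very high orders, to which (A) with finite $N$ does not apply.

For the pair $(6,5)$ plotted in [3], the window in (C) is $Re^{-0.832}<r<Re^{-0.775}$. At $Re=10^6$ its ends differ by a factor of about $2.2$. Equation (23) predicts that inside it $G_6$ falls below the GESS line. At finite $Re$ the edges are rounded, as described by (16).

The agreement with data is not uniform. Cumulant analysis gives $c_1\simeq0.37$ and $c_2\simeq0.025$ [10]. With $c_1=0.37$, (7) gives $c_2=0.029$ but $\zeta(6)=1.84$. Low orders therefore provide a sharp test of whether GESS is exact for the gradients or only a good approximation.

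We turn finally to the energy dissipation. In [3], GESS was combined with a form of the refined similarity hypothesis to conclude that the locally averaged dissipation $\epsilon(r)$ obeys ESS at all scales. *Under (3) and (4) this is impossible for any $\zeta$.*

Indeed, refined similarity gives $\langle\epsilon(r)^q\rangle\sim r^{\tau(3q)}$ in the inertial range, while $\langle\epsilon(0)^q\rangle\sim Re^{\chi(2q)-q}$. ESS down to $r=0$ would require $\chi(2q)-q=-b'\tau(3q)$ for some constant $b'$. Setting $2q=\varphi(p)$ turns this into

$$b'\,\tau\big(p+\tfrac34\tau(p)\big)=\tfrac34\,\tau(p). \tag{24}$$

Divide by $\tau(p)$ and let $p$ decrease first to $0$ and then to $3$, the two zeros of $\tau$. In terms of right derivatives,

$$b'\big[1+\tfrac34\tau'(0)\big]=\tfrac34=b'\big[1+\tfrac34\tau'(3)\big].$$

This contradicts $\tau'(0)>0>\tau'(3)$. The standard cutoff thus allows GESS for the velocity gradients, but not ESS for the dissipation down to zero scale.

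All these results are statements within the multifractal description. We have not derived (3) from the Navier–Stokes equations, and we do not claim that real flows obey (6) exactly. The dependence on the cutoff can itself be tested. For a dissipation term $(-\nabla^2)^\alpha$ one has $\varphi=[(2\alpha-1)p+\zeta]/2\alpha$, and the proof of (A) gives

$$h_0=2c_1-1+\frac{(1-c_1)^2}{2\alpha}.$$

If the inertial exponents are independent of $\alpha$, GESS can therefore be exact for the gradients for at most one value of $\alpha$.
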